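\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Landau damping: a contraction principle and a pointwise echo bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
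\maketitle

\begin{abstract}
We give a short proof of the theorem of Bedrossian, Masmoudi and Mouhot on nonlinear Landau damping on $\T^d$, in every dimension and for their full range of potentials, Gevrey indices and radii. The force field is found for all times at once by Banach's fixed point theorem, and the plasma echoes are controlled by a pointwise inequality. No local existence theory, bootstrap or paraproduct is needed. One more term in the weight gives the endpoint Gevrey index as well.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The Vlasov equation on $\T^d\times\R^d$, where $\T=\R/2\pi\Z$, admits every homogeneous distribution $f^0(v)$ as a steady state. A real perturbation $h$ of mean zero evolves by
\begin{equation}\label{eq:V}
\left\{
\begin{array}{l}
\partial_t h+v\cdot\nabla_x h+F\cdot\nabla_v(f^0+h)=0,\\[2pt]
F=-\nabla_xW*\rho,\qquad \rho(t,x)=\int_{\R^d}h(t,x,v)\,dv,\\[2pt]
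h(0)=h_{in}.
\end{array}
\right.
\end{equation}
The potential $W$ is real, and we assume that for some $C_W>0$ and $\gamma\ge1$,
\begin{equation}\label{eq:W}
|\widehat W(k)|\le C_W|k|^{-1-\gamma},\qquad k\neq0.
\end{equation}
The Coulomb and Newton potentials have $\gamma=1$.

Landau \cite{Landau} found that the force decays in the linearized problem, and Penrose \cite{Penrose} identified the stable backgrounds. Particular damped solutions of the nonlinear problem were built in \cite{CM,HV}. Mouhot and Villani \cite{MV} proved damping for all small analytic or nearly analytic data, using a Newton scheme. Bedrossian, Masmoudi and Mouhot \cite{BMM} replaced that scheme by a bootstrap and paraproducts, and reached every Gevrey index $s>1/(2+\gamma)$.

Grenier, Nguyen and Rodnianski \cite{GNR} then gave a much shorter bootstrap, written out for the Coulomb potential in dimension one. Bedrossian's notes \cite{Bed22} sketch a streamlined form of it. In \cite{Bed26} he describes this as the simplest known proof, and formalizes it for small backgrounds after supplying the well-posedness theory on which it rests. For the Coulomb potential, the endpoint $s=1/3$ was reached by Ionescu, Pausader, Wang and Widmayer \cite{IPWW}.

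In this paper we shorten the argument further and prove the theorem of \cite{BMM} in full, including existence and uniqueness of the solution. Apart from the method of characteristics and standard inequalities, we use only Banach's fixed point theorem and the Paley--Wiener theorem. In \S\ref{sec:summary} we say which ingredients are inherited and which steps of the earlier proofs disappear.

\subsection{The main result}

For $\lambda>0$ and $0<s\le1$ define
\[
\norm{h}_{\cG^{\lambda;s}}^2=\sum_{k\in\Z^d}\int_{\R^d}e^{2\lambda\jap{k,\eta}^s}|\hat h_k(\eta)|^2\,d\eta,
\qquad
\norm{\rho(t)}_{\cF^{\lambda;s}}^2=\sum_{k\in\Z^d}e^{2\lambda\jap{k,kt}^s}|\hat\rho_k(t)|^2 .
\]
The stability hypothesis is that of \cite{MV,BMM}.

\begin{definition}
A real function $f^0(v)$ satisfies condition \textbf{(L)} if there are $C_0,\bar\lambda,\kappa>0$ and an integer $M>d/2$ such that $\sum_{|\alpha|\le M}\norm{v^\alpha f^0}^2_{\cG^{\bar\lambda;1}}\le C_0$ and
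\[
|1-\cL(\xi,k)|\ge\kappa\qquad\text{for all }k\ne0\text{ and }\Re\xi<\bar\lambda,
\]
where
\[
\cL(\xi,k)=\int_0^\infty e^{\bar\xi|k|t}K_k(t)\,dt,\qquad K_k(t)=-\widehat W(k)|k|^2\,t\,\hat f^0(kt).
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{BMM}}]\label{thm:main}
Assume \eqref{eq:W} and \textbf{(L)}. Let $\frac1{2+\gamma}<s\le1$ and $\lambda_0>\lambda'>0$, with $\lambda_0<\bar\lambda$ if $s=1$. There is $\epsilon_0>0$, depending only on $d,M,\bar\lambda,C_0,\kappa,\lambda_0,\lambda',s$ and the constants in \eqref{eq:W}, with the following property. If $h_{in}$ has mean zero and
\[
\sum_{|\alpha|\le M}\norm{v^\alpha h_{in}}_{\cG^{\lambda_0;s}}^2\le\epsilon^2\le\epsilon_0^2,
\]
then \eqref{eq:V} has a global classical solution $h$, and there is $h_\infty\in\cG^{\lambda';s}$ of mean zero such that for all $t\ge0$,
\begin{equation}\label{eq:damping}
\norm{h(t,x+vt,v)-h_\infty(x,v)}_{\cG^{\lambda';s}}+\norm{\rho(t)}_{\cF^{\lambda';s}}
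\lesssim\epsilon\, e^{-\frac12(\lambda_0-\lambda')t^s}.
\end{equation}
The solution is unique among those with $\jap v^Mh\in L^\infty_{t,loc}L^2_{x,v}$ and $F\in L^\infty_{t,loc}W^{1,\infty}_x$.
\end{theorem}

\begin{theorem}\label{thm:end}
Theorem \ref{thm:main} also holds for $s=\frac1{2+\gamma}$.
\end{theorem}

\begin{remark}
For the Coulomb potential, damping at the endpoint is due to \cite{IPWW}, where Gevrey backgrounds are also allowed. We borrow the form of their weight in \S\ref{sec:end}. That subsection is not needed for Theorem \ref{thm:main}.
\end{remark}

\begin{remark}
In \cite{GNR} the lower bound on $|1-\cL|$ is assumed only for $\Re\xi\le0$. Since $\cL(\cdot,k)$ is Lipschitz on $\Re\xi\le\bar\lambda/2$, uniformly in $k$, this gives the bound in \textbf{(L)} with smaller $\kappa$ and $\bar\lambda$.
\end{remark}

\subsubsection{Notation and conventions}

We write $|k,\eta|=|k|+|\eta|$ and $\jap{\,\cdot\,}=(1+|\cdot|^2)^{1/2}$. The norm on $\R^d$ is Euclidean; using the $\ell^1$ norm in all the exponents instead would change only constants. Note that
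\begin{equation}\label{eq:ray}
1+t\le|k|(1+t)\le\jap{k,kt}\le2|k|(1+t)\qquad(k\ne0,\ t\ge0).
\end{equation}
The Fourier transform on phase space is
\[
\hat u_k(\eta)=(2\pi)^{-d}\iint e^{-ik\cdot x-i\eta\cdot v}u(x,v)\,dx\,dv ,
\]
which is an isometry of $L^2$. The $L^2$ norm is written $\norm\cdot_2$. We regard $f^0$ as a function on phase space, whose only mode is $\hat f^0(\eta)=\int e^{-i\eta\cdot v}f^0\,dv$. Functions of $x$ are expanded as $\rho=\sum\hat\rho_ke^{ik\cdot x}$, and $\widehat W$ is the symbol of convolution with $W$, so that $\hat F_k=-ik\widehat W(k)\hat\rho_k$.

Implicit constants depend only on the parameters on which $\epsilon_0$ depends and on the Sobolev index $\sigma$ introduced below. Sums over $\ell$ run over $\Z^d\setminus\{0\}$.

\section{Outline of the proof}

\subsection{Summary and comparison with earlier proofs}\label{sec:summary}

Let $f(t,z,v)=h(t,z+tv,v)$ and $D=\nabla_v-t\nabla_z$. Whenever a field $G(t,x)$ multiplies a function of $(z,v)$, it is evaluated at $x=z+tv$. The first line of \eqref{eq:V} becomes
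\begin{equation}\label{eq:f}
\partial_tf+F\cdot Df=-F\cdot Df^0,\qquad f(0)=h_{in},
\end{equation}
and $\hat\rho_k(t)=\hat f_k(t,kt)$. Since $D$ annihilates functions of $z+tv$, the operator $G\cdot D$ is skew-symmetric on $L^2$ for real $G$. In Fourier variables,
\begin{equation}\label{eq:GD}
\widehat{(G\cdot Du)}_k(\eta)=i\sum_\ell\hat G_\ell(t)\cdot(\eta-kt)\,\hat u_{k-\ell}(\eta-\ell t).
\end{equation}

We take the force as the only unknown. Given a gradient field $F$, let $f[F]$ be the solution of the \emph{linear} equation \eqref{eq:f}. Integrate the Fourier transform of \eqref{eq:f} over $[0,t]$, set $\eta=kt$, and multiply by $-ik\widehat W(k)$. This shows that the force generated by $f[F]$ is
\begin{equation}\label{eq:generated}
F^{in}+\cN(F,f^0)+\cN(F,f[F]),
\end{equation}
where $\hat F^{in}_k(t)=-ik\widehat W(k)(\hat h_{in})_k(kt)$ and
\begin{equation}\label{eq:N}
\widehat{\cN(F,g)}_k(t)=-k\widehat W(k)\sum_\ell\int_0^t(t-\tau)\,k\cdot\hat F_\ell(\tau)\,\hat g_{k-\ell}(\tau,kt-\ell\tau)\,d\tau .
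\end{equation}
As $\hat F_k$ is parallel to $k$, the operator $\cK F=\cN(F,f^0)$ acts on the $k$-th mode by convolution with $K_k$ on $[0,\infty)$. To solve \eqref{eq:V} it therefore suffices to find a fixed point of
\begin{equation}\label{eq:Phi}
\Phi(F)=(I-\cK)^{-1}\big(F^{in}+\cN(F,f[F])\big).
\end{equation}

Several ingredients come from earlier work. The shrinking radius, the Sobolev correction and the commutator estimate, which goes back to \cite{FT,LO}, are used as in \cite{BMM}. From \cite{GNR} we take the resolvent kernel, and the idea of putting a power of $t$ on the macroscopic unknown so that one norm of $f$ suffices. The reason why a shrinking radius defeats the echoes is the one found in \cite{MV,BMM}. The simplification lies in four places.

\begin{enumerate}
\item \emph{The norm.} We measure the force in a weighted $\ell^2_kL^\infty_t$ norm. Square summability in $k$ matches the energy of $f$, with no loss in any dimension. Because the supremum in time is inside the sum, the nonlinear estimate is just Young's inequality in $k$. The Schur test and the separate pointwise estimate of \cite{BMM} are not needed, nor is the fractional power of $|k|$ in the norms of \cite{GNR,IPWW}.

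\item \emph{The echoes.} Earlier proofs split the time integral in \eqref{eq:N} into resonant and nonresonant regions and estimate the pieces separately. We bound the kernel pointwise (Lemma \ref{lem:echo}). The remaining integrals are those of $(1+x)^{-2}$ and $(1+x^2)^{-1}$.

\item \emph{The construction.} The estimates show directly that $\Phi$ is a contraction on $[0,\infty)$. This replaces local existence, regularization of the data, continuation and the bootstrap. We use the classical device of contracting in a weaker norm \cite{Kato}. Fixed point and iteration schemes were used for the final data problem in \cite{CM,BCGIR}, and difference estimates with a loss of derivatives appear in \cite{IPWW}.

\item \emph{The linear problem.} Only a weighted $L^1$ bound on the resolvent kernel is needed. It follows from the Paley--Wiener theorem, with no contour shift and no pointwise decay of the symbol.
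\end{enumerate}

\subsection{Gevrey functional setting}

Put $\lambda_1=\frac12(\lambda_0+\lambda')$ and $\delta=\frac13(\lambda_0-\lambda_1)$. Since $s>1/(2+\gamma)$, we can fix $a\in(0,s)$ with
\begin{equation}\label{eq:a}
(1+\gamma)(s-a)\ge1-s .
\end{equation}
For $t\ge0$ and $r\ge1$ let $w(t,r)=\big(\lambda_1+\delta(1+t)^{-a}\big)r^s$. We use only the following properties of $w$:
\begin{equation}\label{eq:w}
\lambda_1r^s\le w\le(\lambda_0-\delta)r^s,\qquad 0\le r\,\partial_rw\le w,\qquad -\partial_tw\ge a\delta(1+t)^{-1-a}r^s .
\end{equation}
For $\sigma\ge d+5$ set
\[
A(t,r)=r^\sigma e^{w(t,r)},\qquad B_k(t)=(1+t)^3A(t,\jap{k,kt}).
\]
The letter $A$ also denotes the Fourier multiplier with symbol $A(t,\jap{k,\eta})$. Our two norms are
\[
\norm{u}_{X^\sigma}=\sup_{t\ge0}\sum_{|\alpha|\le M}\norm{A(v^\alpha u)(t)}_2,
\qquad
\norm{F}_{Y^\sigma}^2=\sum_{k\ne0}\,\sup_{t\ge0}B_k(t)^2|\hat F_k(t)|^2 .
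\]
The space $X^\sigma$ consists of the real functions $u(t,z,v)$ of finite norm. The space $Y^\sigma$ consists of the real gradient fields of finite norm whose coefficients $\hat F_k$ are continuous in $t$. Such a field is bounded and continuous, together with all its $x$-derivatives.

Let $\mu=\lambda_0$ if $s=1$, and $\mu=\bar\lambda/2$ otherwise. Then $\mu<\bar\lambda$, and for every $\sigma$,
\begin{equation}\label{eq:mu}
r^3A(t,r)\lesssim e^{\lambda_0r^s}\lesssim e^{\mu r}.
\end{equation}
Viewing $h_{in}$ and $f^0$ as constant in time, we get for every $\sigma$
\begin{equation}\label{eq:data}
\norm{h_{in}}_{X^\sigma}\lesssim\epsilon,\qquad\norm{f^0}_{X^\sigma}\lesssim1 .
\end{equation}

\subsection{Uniform in time estimates}

There is one estimate for each of the three operations in \eqref{eq:Phi}. Each holds for all $\sigma\ge d+5$.

\begin{proposition}[Linear damping]\label{prop:lin}
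There is a bounded linear map $\cR:Y^\sigma\to Y^\sigma$ such that $(I-\cK)\cR=I$.
\end{proposition}

\begin{proposition}[Nonlinear response]\label{prop:N}
$\norm{\cN(F,g)}_{Y^\sigma}\lesssim\norm F_{Y^\sigma}\norm g_{X^\sigma}$.
\end{proposition}

\begin{proposition}[Transport]\label{prop:T}
There is $c_\sigma>0$ such that, if $\norm F_{Y^\sigma}\le c_\sigma$, the solution of
\[
\partial_tu+F\cdot Du=G\cdot Dg,\qquad u(0)=u_{in},
\]
satisfies $\norm u_{X^\sigma}\lesssim\norm{u_{in}}_{X^\sigma}+\norm G_{Y^\sigma}\norm g_{X^{\sigma+1}}$.
\end{proposition}

They are proved in \S\S\ref{sec:lin}--\ref{sec:echo}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:final}.

\section{Toolbox}

In this section $t$ is fixed, and we write $A(r)$ for $A(t,r)$.

\begin{lemma}\label{lem:weight}
Let $p,q,r\ge1$, $|r-p|\le q$ and $m=\min(p,q)$. Then
\begin{gather}
A(r)\le A(p+q)\le2^\sigma m^{-\sigma}A(p)A(q),\label{eq:prod}\\
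p\,|A(r)-A(p)|\lesssim(rp)^{s/2}\,m^{1-\sigma}A(p)A(q).\label{eq:comm}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:w}, $w$ increases and $w/r$ does not increase with $r$, so $w$ is subadditive in $r$. Together with $p+q\le2pq/m$, this gives \eqref{eq:prod}.

If $p\le2q$, the left side of \eqref{eq:comm} is at most $2mA(p+q)$. If $p>2q$, then $m=q$ and $r$ is comparable to $p$. Between $r$ and $p$ we then have $0\le\partial_rA\lesssim p^{s-1}A(p+q)$, so the left side is $\lesssim mp^sA(p+q)$. In both cases \eqref{eq:prod} finishes the proof.
\end{proof}

Since $\jap k^{-d}\in\ell^2(\Z^d)$, the Young and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:young}
\Big\lVert\sum_\ell\big(\jap\ell^{-d}+\jap{k-\ell}^{-d}\big)\phi_\ell\,\psi_{k-\ell}\Big\rVert_{\ell^2_k}\lesssim\norm\phi_{\ell^2}\norm\psi_{\ell^2}.
\end{equation}

\begin{lemma}\label{lem:tools}
With $\Lambda$ the multiplier of symbol $\jap{k,\eta}^{s/2}$, we have
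\begin{gather}
\sum_k\sup_\eta A(\jap{k,\eta})^2|\hat u_k(t,\eta)|^2\lesssim\norm u_{X^\sigma}^2,\label{eq:trace}\\
\norm{A(Gu)}_2\lesssim(1+t)^{-3}\norm G_{Y^\sigma}\norm{Au}_2,\label{eq:Prod}\\
\norm{\Lambda^{-1}[A,G\cdot D]u}_2\lesssim(1+t)^{-2}\norm G_{Y^\sigma}\norm{\Lambda Au}_2.\label{eq:Comm}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:trace}, apply the embedding $H^M\subset C^0$ to $\hat u_k$ on the unit ball centered at $\eta$. The weight varies by a bounded factor on this ball, by \eqref{eq:prod} with $q=1$.

For the other two bounds let $r=\jap{k,\eta}$, $p=\jap{k-\ell,\eta-\ell t}$ and $q=\jap{\ell,\ell t}$. Then $|r-p|\le q$ and $|\eta-kt|\le(1+t)p$. By \eqref{eq:GD}, the Fourier transforms of $A(Gu)$ and $[A,G\cdot D]u$ are bounded by
\[
\sum_\ell A(r)|\hat G_\ell|\,|\hat u_{k-\ell}(\eta-\ell t)|
\quad\text{and}\quad
(1+t)\sum_\ell p\,|A(r)-A(p)|\,|\hat G_\ell|\,|\hat u_{k-\ell}(\eta-\ell t)| .
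\]
Insert Lemma \ref{lem:weight}, and note that $m^{1-\sigma}\le\jap\ell^{-d}+\jap{k-\ell}^{-d}$. Take the $L^2_\eta$ norm by Minkowski's inequality. Then apply \eqref{eq:young} with $\phi_\ell=A(q)|\hat G_\ell|$, whose $\ell^2$ norm is at most $(1+t)^{-3}\norm G_{Y^\sigma}$.
\end{proof}

\section{Linear damping in Gevrey regularity}\label{sec:lin}

We use the Paley--Wiener theorem \cite[Theorem 19.2]{Rudin} in the following form. For $b\in\R$, the Laplace transform $\tilde\phi(\zeta)=\int_0^\infty e^{\zeta t}\phi(t)\,dt$ is a bijection from $\{\phi:e^{bt}\phi\in L^2(0,\infty)\}$ onto the holomorphic functions on $\Re\zeta<b$ for which $\sup_{x<b}\int_\R|\tilde\phi(x+iy)|^2dy$ is finite. This supremum equals $2\pi\norm{e^{bt}\phi}_{L^2}^2$.

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Fix $\nu\in(\mu,\bar\lambda)$. The argument for \eqref{eq:trace} gives $|\hat f^0(\eta)|\lesssim e^{-\bar\lambda|\eta|}$, and hence $\norm{e^{\nu|k|t}K_k}_{L^2}\lesssim|k|^{1/2}$. By \textbf{(L)}, $|1-\tilde K_k|\ge\kappa$ on $\Re\zeta<\nu|k|$. So $\tilde K_k/(1-\tilde K_k)$ is the Laplace transform of a function $R_k$ with
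\[
R_k=K_k+K_k*R_k,\qquad\norm{e^{\nu|k|t}R_k}_{L^2}\le\kappa^{-1}\norm{e^{\nu|k|t}K_k}_{L^2}\lesssim|k|^{1/2}.
\]
By Cauchy--Schwarz, $\int_0^\infty e^{\mu|k|t}|R_k(t)|\,dt\lesssim1$, uniformly in $k$.

Define $\widehat{(\cR S)}_k=\hat S_k+R_k*\hat S_k$. Then $(I-\cK)\cR=I$, and $\cR$ preserves real gradient fields because $R_{-k}=\overline{R_k}$. For $0\le\tau\le t$ and $y=|k|(t-\tau)$, we have $1+t\le(1+\tau)(1+y)$ and $\jap{k,kt}\le\jap{k,k\tau}+y$. Since $A$ decreases in time, \eqref{eq:prod} and \eqref{eq:mu} give
\[
B_k(t)\lesssim B_k(\tau)\,(1+y)^3A(\tau,1+y)\lesssim B_k(\tau)\,e^{\mu|k|(t-\tau)} .
\]
Therefore $\sup_tB_k|R_k*\hat S_k|\lesssim\sup_tB_k|\hat S_k|$. It remains to square and sum in $k$.
\end{proof}

\section{Estimates on the $(F,f)$ system}

\subsection{Estimate on the force}\label{sec:force}

For $k,\ell\ne0$ and $0\le\tau\le t$, write
\[
r=\jap{k,kt},\qquad p=\jap{k-\ell,kt-\ell\tau},\qquad q=\jap{\ell,\ell\tau},
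\]
and define
\begin{equation}\label{eq:J}
\theta=\frac{1+t}{1+\tau},\qquad\Gamma=w(\tau,r)-w(t,r),\qquad J=|k|^{1-\gamma}(t-\tau)\,\theta^3e^{-\Gamma}.
\end{equation}
Here $\Gamma\ge0$ is the regularity given up between the times $\tau$ and $t$. Lemma \ref{lem:echo} below states that
\begin{equation}\label{eq:echo}
J\lesssim\min\big(q,\ |\ell|\,p^2\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:N}]
Let
\[
\phi_\ell=\sup_\tau B_\ell(\tau)|\hat F_\ell(\tau)|,\qquad\psi_j(\tau)=\sup_\eta A(\tau,\jap{j,\eta})|\hat g_j(\tau,\eta)| .
\]
Then $\norm\phi_{\ell^2}=\norm F_{Y^\sigma}$, and $\norm{\psi(\tau)}_{\ell^2}\lesssim\norm g_{X^\sigma}$ by \eqref{eq:trace}. By \eqref{eq:prod},
\[
B_k(t)=(1+t)^3e^{-\Gamma}A(\tau,r)\lesssim\theta^3e^{-\Gamma}(q^{-\sigma}+p^{-\sigma})\,B_\ell(\tau)A(\tau,p).
\]
Inserting this and \eqref{eq:W} in \eqref{eq:N}, we get
\[
B_k(t)\,|\widehat{\cN(F,g)}_k(t)|\lesssim\sum_\ell\int_0^tJ\,(q^{-\sigma}+p^{-\sigma})\,\phi_\ell\,\psi_{k-\ell}(\tau)\,d\tau .
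\]
By \eqref{eq:echo} and $\sigma\ge d+5$,
\[
Jq^{-\sigma}\lesssim\frac{\jap\ell^{-d}}{(1+\tau)^2},\qquad
Jp^{-\sigma}\lesssim\jap{k-\ell}^{-d-1}\frac{|\ell|}{\jap{kt-\ell\tau}^2}.
\]
Since $\int_\R|\ell|\jap{kt-\ell\tau}^{-2}d\tau\le\pi$, it follows that
\[
B_k(t)\,|\widehat{\cN(F,g)}_k(t)|\lesssim\int_0^\infty\sum_\ell\jap\ell^{-d}\phi_\ell\,\psi_{k-\ell}(\tau)\,\frac{d\tau}{(1+\tau)^2}
+\norm g_{X^\sigma}\sum_\ell\jap{k-\ell}^{-d-1}\phi_\ell .
\]
The right side does not depend on $t$. Its $\ell^2_k$ norm is $\lesssim\norm F_{Y^\sigma}\norm g_{X^\sigma}$, by \eqref{eq:young} for the first term and Young's inequality for the second. Finally, \eqref{eq:N} defines a real gradient field, and its coefficients are continuous by dominated convergence.
\end{proof}

\subsection{Energy estimate on the distribution}

\begin{proof}[Proof of Proposition \ref{prop:T}]
We first show that a solution of $\partial_tu+F\cdot Du=Q$ satisfies
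\begin{equation}\label{eq:energy}
\sup_t\norm{Au(t)}_2\le\norm{Au(0)}_2+\int_0^\infty\norm{AQ(t)}_2\,dt .
\end{equation}
By skew-symmetry, $\Re(A(F\cdot Du),Au)_{L^2}=\Re([A,F\cdot D]u,Au)_{L^2}$. Hence \eqref{eq:Comm}, the last inequality in \eqref{eq:w}, and $a\le1$ give
\[
\frac12\frac d{dt}\norm{Au}_2^2\le\frac{C\norm F_{Y^\sigma}-a\delta}{(1+t)^2}\,\norm{\Lambda Au}_2^2+\norm{AQ}_2\norm{Au}_2 .
\]
With $c_\sigma=a\delta/C$, this yields \eqref{eq:energy}.

To justify the computation, let $P_n$ be the projection onto $|k,\eta|\le n$, and solve the linear ODE
\[
\partial_tu_n+P_n(F\cdot Du_n)=P_nQ,\qquad u_n(0)=P_nu(0),
\]
in $P_nL^2$. The computation is valid for $u_n$, because $P_n$ commutes with $A$. Any weak limit of the $u_n$ obeys \eqref{eq:energy} and solves the transport equation. It equals $u$, since locally integrable solutions are unique for a bounded Lipschitz field.

Now let $u$ be as in the proposition. For $|\alpha|\le M$,
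\[
(\partial_t+F\cdot D)(v^\alpha u)=G\cdot D(v^\alpha g)+\sum_{j=1}^d\alpha_j\big(F_j\,v^{\alpha-e_j}u-G_j\,v^{\alpha-e_j}g\big),
\]
where $F_j$ and $G_j$ are the components of the fields. The symbol of $D$ is bounded by $(1+t)\jap{k,\eta}$. So \eqref{eq:energy} and \eqref{eq:Prod} give
\[
\sup_t\norm{A(v^\alpha u)}_2\lesssim\norm{u_{in}}_{X^\sigma}+\norm G_{Y^\sigma}\norm g_{X^{\sigma+1}}+\sum_{j=1}^d\alpha_j\sup_t\norm{A(v^{\alpha-e_j}u)}_2 .
\]
Induction on $|\alpha|$ completes the proof.
\end{proof}

\section{Analysis of the plasma echoes}\label{sec:echo}

\subsection{The pointwise bound}

An echo occurs when $p$ is small while $|k|(t-\tau)$ is large. This forces a delay $t-\tau\gtrsim(1+t)/|k|$, and during that delay the weight drops enough to pay for the echo.

\begin{lemma}\label{lem:echo}
In the notation of \S\ref{sec:force}, $J\lesssim\min(q,|\ell|p^2)$.
\end{lemma}

\begin{proof}
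Let $T=1+t$. By \eqref{eq:w} and $r^s\ge T^a$, we have $\Gamma\ge\delta\big((1+\tau)^{-a}-T^{-a}\big)T^a=\delta(\theta^a-1)$. Thus
\begin{equation}\label{eq:theta}
\theta^4e^{-\Gamma/2}\lesssim1 .
\end{equation}
As $\gamma\ge1$, this gives $J\le(1+\tau)\theta^4e^{-\Gamma}\lesssim1+\tau\le q$.

For the second bound let $y=|k|(t-\tau)$. We claim that
\begin{equation}\label{eq:claim}
y\,e^{-\Gamma/2}\lesssim|k|^{1+\gamma}p .
\end{equation}
This suffices, since \eqref{eq:theta} and \eqref{eq:claim} give $J\lesssim|k|p$, and $|k|\le|\ell|+p\le2|\ell|p$.

The claim is trivial if $y\le p$, so assume $y>p$. The identity
\[
k(t-\tau)=(kt-\ell\tau)-(k-\ell)\tau
\]
shows first that $y\le Tp$, next that $k\ne\ell$, and then that $\tau\le|k-\ell|\tau\le p+y\le2y$. Hence $T=1+\tau+(t-\tau)\le4y$, that is,
\begin{equation}\label{eq:delay}
t-\tau\ge\frac T{4|k|}.
\end{equation}
By \eqref{eq:w}, \eqref{eq:ray} and \eqref{eq:a},
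\begin{equation}\label{eq:gain}
\Gamma\ge a\delta\,(t-\tau)\,T^{-1-a}(|k|T)^s\ge\frac{a\delta}4\,\frac{T^{s-a}}{|k|^{1-s}}\ge\frac{a\delta}4\Big(\frac T{|k|^{1+\gamma}}\Big)^{s-a}.
\end{equation}
So $Te^{-\Gamma/2}\lesssim|k|^{1+\gamma}$. Since $y\le Tp$, this proves \eqref{eq:claim}.
\end{proof}

\subsection{The endpoint}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:end}]
The proof of Theorem \ref{thm:main} uses \eqref{eq:a} only in \eqref{eq:gain}. When $s=1/(2+\gamma)$, take $a=s/2$ and, following \cite{IPWW}, add to $w$ the term $\delta\omega$, where
\[
\omega(t,r)=r^s(1+x)^{-1/2},\qquad x=Tr^{s-1},\qquad T=1+t .
\]
We have $0\le\omega\le r^s$, and $\omega$ is decreasing and convex in $t$. Also $\omega=(r^{-2s}+Tr^{-1-s})^{-1/2}$ increases with $r$, while $\omega/r=(r^{2-2s}+Tr^{1-s})^{-1/2}$ decreases. So \eqref{eq:w} still holds, and only \eqref{eq:gain} has to be replaced.

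By \eqref{eq:delay} and \eqref{eq:ray}, $t-\tau\ge T^2/(4r)$. Convexity in $t$ then gives
\[
\Gamma\ge\delta(t-\tau)\,|\partial_t\omega(t,r)|=\frac\delta2\,\frac{(t-\tau)\,r^{2s-1}}{(1+x)^{3/2}}\ge\frac\delta8\,\frac{x^2}{(1+x)^{3/2}},
\]
so that $x^{1/s}e^{-\Gamma/2}\lesssim1$. Since $1-s=(1+\gamma)s$, \eqref{eq:ray} gives $x\ge\frac12(T/|k|^{1+\gamma})^s$. Hence $Te^{-\Gamma/2}\lesssim|k|^{1+\gamma}$, as before.
\end{proof}

\section{Final steps of proof}\label{sec:final}

\paragraph{The fixed point.}
Fix $\sigma=d+6$, and read $(I-\cK)^{-1}$ in \eqref{eq:Phi} as the map $\cR$ of Proposition \ref{prop:lin}. By \eqref{eq:W}, \eqref{eq:ray}, \eqref{eq:trace} at time $0$, and \eqref{eq:data},
\[
\norm{F^{in}}_{Y^\sigma}\lesssim\norm{h_{in}}_{X^{\sigma+3}}\lesssim\epsilon .
\]
Choose $C_1$, independent of $\epsilon$, with $\norm{\cR F^{in}}_{Y^\sigma}\le C_1\epsilon$. Give the ball
\[
\mathcal B=\{F\in Y^\sigma:\norm F_{Y^\sigma}\le2C_1\epsilon\}
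\]
the metric of $Y^{\sigma-1}$. It is complete, by Fatou's lemma. Assume $2C_1\epsilon\le\min(c_\sigma,c_{\sigma-1},1)$.

For $F\in\mathcal B$, Proposition \ref{prop:T} and \eqref{eq:data} give
\begin{equation}\label{eq:fbound}
\norm{f[F]}_{X^\sigma}\lesssim\epsilon .
\end{equation}
By Propositions \ref{prop:lin} and \ref{prop:N}, $\norm{\Phi(F)}_{Y^\sigma}\le C_1\epsilon+C\epsilon^2$. So $\Phi$ maps $\mathcal B$ into itself when $\epsilon$ is small.

For $F,F'\in\mathcal B$, the difference $u=f[F]-f[F']$ solves
\[
\partial_tu+F\cdot Du=(F'-F)\cdot D(f^0+f[F']),\qquad u(0)=0 .
\]
Proposition \ref{prop:T} with index $\sigma-1$ gives $\norm u_{X^{\sigma-1}}\lesssim\norm{F-F'}_{Y^{\sigma-1}}$. The other two propositions, with the same index, then give
\[
\norm{\Phi(F)-\Phi(F')}_{Y^{\sigma-1}}=\big\lVert\cR\big(\cN(F,u)+\cN(F-F',f[F'])\big)\big\rVert_{Y^{\sigma-1}}\lesssim\epsilon\,\norm{F-F'}_{Y^{\sigma-1}} .
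\]
For small $\epsilon$, therefore, $\Phi$ is a contraction and has a fixed point $F\in\mathcal B$.

Let $f=f[F]$, which is a classical solution of \eqref{eq:f} by the method of characteristics. By \eqref{eq:fbound} and \eqref{eq:trace}, the time-integrated Fourier transform of \eqref{eq:f} holds for every $\eta$, which justifies \eqref{eq:generated}. Thus $F=\Phi(F)$ is the force generated by $f$, and $h(t,x,v)=f(t,x-tv,v)$ solves \eqref{eq:V}.

\paragraph{Damping.}
Let $\beta=\lambda_1-\lambda'=\frac12(\lambda_0-\lambda')$. By \eqref{eq:w} and \eqref{eq:ray}, for $k\ne0$ and $q=\jap{k,kt}$,
\begin{equation}\label{eq:trade}
e^{\lambda'q^s}\le e^{-\beta t^s}q^{-\sigma}A(t,q).
\end{equation}
The right side of \eqref{eq:GD} vanishes at $(k,\eta)=(0,0)$, so $\hat\rho_0(t)=\hat f_0(t,0)=0$ for all $t$. Since $\hat\rho_k(t)=\hat f_k(t,kt)$, the bounds \eqref{eq:trade}, \eqref{eq:trace} and \eqref{eq:fbound} give $\norm{\rho(t)}_{\cF^{\lambda';s}}\lesssim\epsilon e^{-\beta t^s}$.

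Next, \eqref{eq:f}, the subadditivity of $r\mapsto r^s$, \eqref{eq:trade} and Cauchy--Schwarz give
\[
\norm{\partial_tf}_{\cG^{\lambda';s}}\le\sum_\ell e^{\lambda'\jap{\ell,\ell t}^s}|\hat F_\ell(t)|\;\norm{D(f^0+f)}_{\cG^{\lambda';s}}\lesssim\frac{\epsilon\,e^{-\beta t^s}}{(1+t)^2}.
\]
Hence $f(t)$ converges in $\cG^{\lambda';s}$ to a limit $h_\infty$, and integration over $[t,\infty)$ completes the proof of \eqref{eq:damping}. As $\jap v^Mf(t)$ is bounded in $L^2$ and $M>d/2$, the convergence also holds in $L^1$. So $h_\infty$ has mean zero.

\paragraph{Uniqueness.}
Let $(h',F')$ be another solution in the stated class, and let $u=h'-h$. Then
\[
\partial_tu+v\cdot\nabla_xu+F'\cdot\nabla_vu=(F-F')\cdot\nabla_v(f^0+h),\qquad u(0)=0 .
\]
By \eqref{eq:W} and $M>d/2$, we have $\norm{F-F'}_{L^2_x}\lesssim\norm{\jap v^Mu}_2$. On a bounded time interval, $\jap v^M\nabla_v(f^0+h)$ is bounded in $L^\infty_xL^2_v$, by \eqref{eq:data} and \eqref{eq:fbound}. On that interval the characteristics of $F'$ preserve measure and change $v$ by a bounded amount. Therefore
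\[
\norm{\jap v^Mu(t)}_2\le C\int_0^t\norm{\jap v^Mu(\tau)}_2\,d\tau,
\]
with $C$ depending on the interval and on $F'$. Gr\"onwall's inequality gives $u=0$, and Theorem \ref{thm:main} is proved.\qed

\end{document}
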